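\documentclass[11pt,twoside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumitem}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\err}{err}
\allowdisplaybreaks

\begin{document}

\title[Stochastic conservation laws from particles]{Stochastic scalar conservation laws as limits of particle systems with common noise}
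\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entropy solutions to inviscid scalar conservation laws with nonlinear Brownian flux are derived from interacting particles with common noise. The convergence holds in every dimension, for spatially inhomogeneous fluxes, past the formation of shocks, and in the whole regime of moderate interaction. The particles carry an idiosyncratic noise which vanishes in the limit. In dimension at least two it can be replaced by finitely many small common noises.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stochastic scalar conservation law (SSCL)\footnote{Repeated indices $k$ are summed from $1$ to $d_1$.} on $[0,T]\times\T^d$,
\begin{equation}\label{sscl}
\left\{
\begin{array}{l}
du+\dv\big(\sigma_k(x,u)\,u\big)\circ dW^k_t=0,\\
u|_{t=0}=u_0,
\end{array}
\right.
\end{equation}
where $W$ is a $d_1$-dimensional Brownian motion and $\sigma_k:\T^d\times\R\to\R^d$. The coefficients depend on the value $u(t,x)$ and there is no viscosity. Solutions therefore form shocks and have to be understood as entropy solutions. We derive \eqref{sscl} from the particle system
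\begin{equation}\label{particles}
dX^i_t=\sigma^\eps_k(X^i_t,L^N_t)\circ dW^k_t+\sqrt{2\nu}\,dB^i_t,
\qquad L^N_t:=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Here the $X^i_0$ are independent with density $u_0$, the $B^i$ are independent Brownian motions, and
\begin{equation}\label{interaction}
\sigma_k^\eps(x,\mu):=\int\eta_\eps(x-y)\,\sigma_k\big(y,\eta_\eps*\mu(y)\big)\,dy,
\qquad \eta_\eps:=\eps^{-d}\mathbf 1_{(-\eps/2,\eps/2)^d}.
\end{equation}

\begin{thm*}[see Theorem \ref{thm:main} below]
Let $\sigma$ be smooth and vanish at densities above some $R\ge\|u_0\|_\infty$. Let $\eps\to0$ and $N\eps^d\to\infty$, and let $\nu\to0$ in such a way that
\begin{equation}\label{regime}
\nu\log(1/\eps)\to\infty,\qquad \nu\log(N\eps^d)\to\infty .
\end{equation}
Then $L^N$ converges in probability, uniformly on $[0,T]$, to the entropy solution $u$ of \eqref{sscl}, and $\eta_\eps*L^N\to u$ in $L^1(\Omega\times[0,T]\times\T^d)$.
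\end{thm*}

No convexity or non-degeneracy of the flux is assumed, and $u_0$ is only bounded. All smooth spatially homogeneous fluxes are covered (Remark \ref{rem:cutoff}). Two further results concern the amount of idiosyncratic noise that is needed. For homogeneous fluxes in one dimension it suffices that $\eps/\nu\to0$ and $N\eps^2\to\infty$, and for isotropic fluxes in any dimension $\nu$ may be a negative power of $N$. In both cases the rate is algebraic (Theorem \ref{thm:rates}). If $d\ge2$, the $B^i$ can be dispensed with: the entropy solution is also the limit of particles driven by $d_1+2d$ common Brownian motions and nothing else (Theorem \ref{thm:common}). With a single Brownian motion this is in general impossible (Proposition \ref{pro:nogo}).

To our knowledge, this is the first derivation of the inviscid equation \eqref{sscl} from a density-dependent interaction. The closest result is due to Geiss and Gess \cite{GG26}. They pass from a non-local stochastic PDE to the local one at fixed positive viscosity, for smooth data and coefficients that are divergence free in $x$, and for as long as the limit stays smooth. They also show that strong convergence can fail without viscosity.

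\subsection*{Motivation and model}
Lions, Perthame and Souganidis \cite{LPS13} introduced \eqref{sscl} with the mean field system
\begin{equation}\label{meanfield}
dX^i_t=\sigma_k(X^i_t,L^N_t)\circ dW^k_t
\end{equation}
as a motivation. If $\sigma_k(x,\mu)$ is a fixed regular function of the measure, the limit of \eqref{meanfield} is a \emph{non-local} SSCL. That equation was studied by Kurtz and Xiong \cite{KX99}, and Coghi and Gess \cite{CG19} proved its well-posedness in the class of measures. Its solutions are transported by a flow and have no shocks. The theory of entropy solutions concerns the \emph{local} equation. To connect the two, the range of the interaction has to shrink as $N\to\infty$.

The obstacle is that the noise in \eqref{sscl} scales like a second order operator. It is not a lower order perturbation of the viscosity, and for small $\nu$ it dominates the viscosity at every scale. The It\^o correction in \eqref{particles} carries a factor $\eps^{-1}$, and neither a maximum principle nor an $L^1$ contraction is available for the particles.

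In \eqref{interaction} a particle averages $\sigma_k$ over all cubes of side $\eps$ that contain it. The proof uses this specific form, which makes the $N$-particle vector fields exactly volume preserving when $\sigma$ does not depend on $x$. We do not treat the interaction $\sigma_k(x,\eta_\eps*\mu(x))$ of \cite{GG26}, and we do not claim that \eqref{regime} is optimal.

\subsection*{Literature}
Pathwise entropy solutions were developed in \cite{LPS13,LPS14} and by Gess and Souganidis \cite{GS15,GS17}. For entropy inequalities in It\^o form see Dareiotis and Gess \cite{DG20}. Shkolnikov and Yeung \cite{SY24} obtained a uniformly parabolic equation with nonlinear Brownian flux for the distribution function of one-dimensional rank-based diffusions.

Moderate interactions go back to Oelschl\"ager \cite{Oel85}. They have been combined with a common noise that does not depend on the density by Guo and Luo \cite{GL23} and by Knorst, Olivera and de Souza \cite{KOS24}. Doubly averaged interactions like \eqref{interaction} are standard for nonlinear diffusions, see \cite{CEW24} and the result of Kim and Park \cite{KP26} in the whole moderate regime. For deterministic conservation laws, Colombo, Crippa and Spinolo \cite{CCS19} proved the local limit in the viscous case and gave inviscid counterexamples. One of them rests on the conservation of $\int u\log u$ for even kernels, of which the volume preservation above is a particle analogue.

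\subsection*{Outline of the proof}
The first step shows that the particle density solves the It\^o form of \eqref{sscl}, with viscosity $\nu$, up to a polynomially small error in the sense of distributions. We split the It\^o correction into a gradient and a remainder. The singular part of the remainder is quadratic in the local fluctuations and odd under reflection. It is removed by a Feynman-Kac estimate, as in the theory of hydrodynamic limits \cite{GPV88,KL99}. The same estimate bounds the Fisher information of a mesoscopic density by $C/\nu$.

The second step produces the entropy inequalities. Mollifying the equation at scale $\delta$ creates commutators of the kind studied in \cite{CET94}. At a given scale the Fisher information bounds them but does not make them small. However, it also bounds their \emph{sum} over all dyadic scales. The first step leaves logarithmically many scales to choose from, and under \eqref{regime} the commutators are small at one of them. A doubling of variables in the manner of Kruzhkov concludes the proof. No regularity theory for the viscous equation is used.

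\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes the notation. Section \ref{sec:particles} contains the estimates for the particle system, and Section \ref{sec:entropy} those for approximate entropy solutions. The convergence theorems are proved in Section \ref{sec:main}. The appendix relates our notion of solution to the pathwise one.

\section{Notations and assumptions}\label{sec:notation}

Functions on $\T^d=\R^d/\mathbb Z^d$ are identified with periodic functions on $\R^d$. For $F=F(x,\xi)$ we write $F'=\partial_\xi F$, and $\nabla_xF$, $\dv_xF$ for derivatives at fixed $\xi$. The expression $\dv F(\cdot,u)$ is the divergence of the composite function. For probability measures, $\dist(\mu,\tilde\mu)$ is the supremum of $\la\mu-\tilde\mu,\varphi\ra$ over $1$-Lipschitz $\varphi$.

The Brownian motions $W,B^1,B^2,\dots$ and the initial positions are independent and defined on one filtered probability space. We let $(\mathcal W_t)$ be the completed filtration of $W$, and $\mathcal W:=\mathcal W_T$.

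\begin{asm}\label{asm}
There is an $R\ge1$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\sigma_k\in C^\infty(\T^d\times\R;\R^d)$, and $\sigma_k(x,\xi)=0$ for $\xi\notin(-1,R)$.
\item $u_0$ is a probability density on $\T^d$ with $u_0\le R$.
\item $\eps\in(0,\frac16]$, $\nu\in(0,1]$ and $n:=N\eps^d\ge1$.
\end{enumerate}
\end{asm}

These assumptions are in force throughout. Unless stated otherwise, constants, including those in $O(\cdot)$, depend only on $d,d_1,\sigma,R,T$.

\begin{rem}\label{rem:cutoff}
If the flux does not depend on $x$, entropy solutions take values in $[0,\|u_0\|_\infty]$. On this interval every smooth flux is, up to an additive constant, of the form $\xi\sigma_k(\xi)$ with $\sigma_k$ as in (i). For fluxes depending on $x$, (i) says that there is a maximal density.
\end{rem}

We set $A_k:=\xi\sigma_k$, $a_k:=A_k'$ and
\[
\Pi(x,\xi):=-\int_\xi^R s^2(\sigma_k'\otimes\sigma_k')(x,s)\,ds,\qquad
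\Phi:=\xi\,\sigma_k\otimes\sigma_k+\Pi,\qquad
G:=\dv_x\Phi-a_k\dv_xA_k .
\]
These functions vanish for $\xi\ge R$, and
\begin{equation}\label{algebra}
\Phi'=a_k\otimes a_k,\qquad
G=\xi(\sigma_k\cdot\nabla_x)\sigma_k-\xi^2\sigma_k'\dv_x\sigma_k+\dv_x\Pi .
\end{equation}
For smooth $z$ we have $\dv\Phi(\cdot,z)-G(\cdot,z)=a_k(\cdot,z)\dv A_k(\cdot,z)$. Half the divergence of this field is the It\^o correction of \eqref{sscl}.

Let $\theta(x):=c\exp(-\sqrt{1+|x|^2})$ have integral one on $\R^d$, so that $|\nabla^j\theta|\le C_j\theta$. Put $\theta_\delta:=\delta^{-d}\theta(\cdot/\delta)$ and $F_\delta:=\theta_\delta*F$. Finally,
\[
\eta:=\eta_\eps,\qquad w:=\eta*\eta,\qquad \ell:=N^{-1/(d+2)},\qquad \kappa:=\eps^{1/6}+n^{-1/2}.
\]
Since $n\ge1$, we have $\sqrt\ell\le\kappa$. Condition \eqref{regime} says that $\nu\log(1/\kappa)\to\infty$.

\section{The interacting particle system}\label{sec:particles}

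To a configuration $\bx\in\T^{dN}$ we associate
\[
L:=\frac1N\sum_i\delta_{x_i},\qquad \rho:=\eta*L,\qquad U:=\theta_\ell*L,\qquad v_k:=\eta*\sigma_k(\cdot,\rho).
\]
Let $V_k(\bx):=(v_k(x_1),\dots,v_k(x_N))$, which we also regard as a first order operator on $\T^{dN}$. It is Lipschitz continuous. It is smooth outside the closed null set on which a coordinate of some $x_i-x_j$, $i\neq j$, lies in $\{0,\pm\eps\}$, and we compute outside this set. Equation \eqref{particles} means
\[
dX_t=V_k(X_t)\,dW^k_t+\tfrac12(V_k\cdot\nabla)V_k(X_t)\,dt+\sqrt{2\nu}\,dB_t .
\]
An SDE with bounded measurable drift and bounded, Lipschitz, uniformly non-degenerate diffusion has a unique strong solution \cite{Ver80,Kry21}. A subscript $t$ on $\rho$, $U$ and similar objects denotes evaluation at $X_t$.

Let $Q:=(-\eps/2,\eps/2)^d$ and $Q_j:=x_j+Q$, with outer normal $\bn_j$. On $\partial Q_j$ let $\rho^+$ be the trace of $\rho$ from inside, and put
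\[
\jump F_j(y):=n\big[F(y,\rho^+(y))-F(y,\rho^+(y)-\tfrac1n)\big].
\]
For a bounded vector field $s$ on $\T^d$ define
\[
S(F,s,x):=\frac1n\sum_j\int_{\partial Q_j}\eta(x-y)\,\jump F_j(y)\;(\eta*s)(x_j)\cdot\bn_j\,d\mathcal H^{d-1}(y).
\]
Moving $x_j$ changes $\rho$ only along $\partial Q_j$. Translating all particles at once affects $v_k(x_i)$ only through the first argument of $\sigma_k$. Subtracting the translation with velocity $v_k(x_i)$ from $V_k$, we obtain
\begin{equation}\label{bi}
b_i:=V_k[v_k(x_i)]=\big(\eta*(\nabla_x\sigma_k)(\cdot,\rho)\big)(x_i)\,v_k(x_i)+S\big(\sigma_k,\sigma_k(\cdot,\rho)-v_k(x_i),x_i\big).
\end{equation}
The term $j=i$ in $S$ vanishes here. We set $J:=\frac1N\sum_ib_i\delta_{x_i}$.

\begin{lem}\label{lem:div}
Let $\Gamma_k(y,K/n):=\frac1n\sum_{l=1}^K\dv_x\sigma_k(y,l/n)$ for integers $K\ge0$. Then
\[
\dv V_k=N\int\Gamma_k(y,\rho(y))\,dy,\qquad V_k(\dv V_k)=N\int S\big(\Gamma_k,\sigma_k(\cdot,\rho),y\big)\,dy .
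\]
In particular, $\dv V_k$ is Lipschitz, is bounded by $CN$, and vanishes if $\sigma$ does not depend on $x$.
\end{lem}

\begin{proof}
On $Q_i$ the function $\rho$ equals $1/n$ plus a function which does not depend on $x_i$. Hence $\dv V_k=\eps^{-d}\sum_i\int_{\partial Q_i}\sigma_k(y,\rho^+)\cdot\bn_i$. Let $\Sigma_k(y,K/n):=\frac1n\sum_{l=1}^K\sigma_k(y,l/n)$. The distributional divergence of $\Sigma_k(\cdot,\rho)$ is
\[
\Gamma_k(\cdot,\rho)-\frac1n\sum_i\sigma_k(\cdot,\rho^+)\cdot\bn_i\,\mathcal H^{d-1}|_{\partial Q_i},
\]
and it has total mass zero. This is the first formula. The second follows by differentiation.
\end{proof}

For $r\in[\eps,\frac16]$ let $\Lambda_r(y)$ be the cube of side $6r$ centred at $y$. We define the mean density and the discrepancy
\[
\bar\rho_r(y):=\frac{L(\Lambda_r(y))}{(6r)^d},\qquad
D_r(y):=\sup_{I}\frac{\big|L(I)-\bar\rho_r(y)|I|\big|}{r^d\sqrt{1+\bar\rho_r(y)}},
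\]
where $I$ ranges over the axis-parallel rectangles in $\Lambda_r(y)$. The index is omitted when $r=\eps$. We call $q=q(y,\bx)$ a \emph{fluctuation field} if $q(y)$ depends only on the particles in $\Lambda(y)$, changes sign when they are all reflected through $y$, and satisfies $|q|\le C(D^2+n^{-1})$.

\begin{lem}\label{lem:local}
The following holds for almost all $(y,\bx)$.
\begin{enumerate}[label=(\roman*)]
\item The fields
\[
r_k:=\eta*(v_kL)-A_k(\cdot,\rho),\qquad r_0:=\eta*(v_k\otimes v_k\,L)+w*w*\Pi(\cdot,\rho)-\Phi(\cdot,\rho)
\]
are bounded by $C$, and $(1+\rho)(|r_0|+|r_k|)\le C(D+D^2+\eps)$.
\item There is a fluctuation field $q$ such that
\[
r_J:=\eta*J+\dv\big(w*w*\Pi(\cdot,\rho)\big)-G(\cdot,\rho)=\eps^{-1}q+O(D+D^2+\eps+n^{-1}).
\]
\item There is a fluctuation field $\tilde q$ such that $N^{-1}V_k(\dv V_k)=\eps^{-1}\int\tilde q\,dy+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
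We treat one index $k$ at a time and drop it. Fix the point $y_0$ at which the fields are evaluated. They involve $\rho$ only on the cube $\Lambda'$ of side $4\eps$ around $y_0$, and hence only the particles in $\Lambda(y_0)$. The boundedness in (i) follows from
\[
\eta*(|v|L)(y_0)\le\eps^{-d}\int_{y_0+2Q}\rho\,|\sigma(y,\rho)|\,dy\le C .
\]

Write $F^\circ(\xi):=F(y_0,\xi)$, and let $v^\circ,b_i^\circ,J^\circ$ be built from $\sigma^\circ$. Let $\Psi_1,\Psi_2$ vanish for $\xi\geq R$ and satisfy $\Psi_1'=\xi(\dv_x\sigma)\sigma'$ and $\Psi_2'=(\dv_x\sigma)\sigma$. Define
\begin{align*}
q(y_0)&:=\eps\big[\eta*J^\circ+\dv(w*w*\Pi^\circ(\rho))\big](y_0),\\
\tilde q(y_0)&:=\eps\,S(\Gamma^\circ,\sigma^\circ(\rho),y_0)+\eps\dv\big[w*\eta*\Psi_1^\circ(\rho)+\eta*\Psi^\circ_2(\rho)\big](y_0).
\end{align*}
Reflection through $y_0$ preserves the velocities $v^\circ(x_j)$ and reverses normals and derivatives. So $q$ and $\tilde q$ are odd.

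Freezing changes $\jump\Gamma_j$, $v$ and $\Psi_{1,2}$ by $O(\eps)$ near $y_0$. Moreover,
\begin{equation}\label{mass}
\frac1n\sum_j\int_{\partial Q_j}\eta(x-y)\,d\mathcal H^{d-1}(y)\le\frac{C\bar\rho}\eps,\qquad x\in y_0+Q .
\end{equation}
Therefore
\[
S(\Gamma,\sigma(\cdot,\rho),y_0)+\dv\big[w*\eta*\Psi_1(\cdot,\rho)+\eta*\Psi_2(\cdot,\rho)\big](y_0)=\eps^{-1}\tilde q(y_0)+O(1+\bar\rho).
\]
Since $\int\bar\rho=1$, integration in $y_0$ gives the identity in (iii). It remains to prove the bounds.

\emph{Case 1: $\bar\rho>2R+2$.} If $D\le\sqrt{\bar\rho}/4$, then $\rho>R+1$ on $\Lambda'$ and all the fields vanish. Otherwise $\bar\rho\le16D^2$, and it suffices to bound each quantity by $C\bar\rho$. For (i) this follows from boundedness, and for $\tilde q$ from \eqref{mass}. In $\eta*J$ we sum over $i$ first. We have $\frac1n\sum_{i\ne j}\eta(x_i-y)\le\eps^{-d}\rho^+(y)$ on $\partial Q_j$, and the jumps of $\sigma$ and $\sigma^\circ$ vanish unless $\rho^+\le R+1$. This gives $|q|\le C\bar\rho$. Freezing changes the jumps and the velocities by $O(\eps)$, so also $|r_J-\eps^{-1}q|\le C\bar\rho$.

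\emph{Case 2: $\bar\rho\le2R+2$.} Now $D\le C$ and $|\rho-\bar\rho|\le CD$ on $\Lambda'$, which gives (i). Put $\tilde D:=D+n^{-1}$, and let a bar denote evaluation at $(y_0,\bar\rho)$.

Suppose that $x\in y_0+Q$, and that $|s|\le\vartheta$ and $\jump F_j=\gamma+O(\tilde D)$ on $\Lambda'$, with a constant $|\gamma|\le C$. Since $\frac1n\int_{\partial Q_j}\eta(x-y)\bn_j=\frac1N\nabla w(x_j-x)$, estimate \eqref{mass} gives
\[
S(F,s,x)=\gamma\int(\eta*s)(z)\cdot\nabla w(z-x)\,L(dz)+O(\vartheta\tilde D/\eps).
\]
On the domain of integration, $\eta*s$ is a superposition of indicators of cubes with total weight at most $C\vartheta$. Since $w(z)=\eps^{-d}\prod_l(1-|z_l|/\eps)_+$, each $\partial_lw$ is a superposition of indicators of rectangles with total weight at most $C\eps^{-d-1}$. Intersections of rectangles are rectangles. Hence replacing $L(dz)$ by $\bar\rho\,dz$ costs $O(\vartheta D/\eps)$, and
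\begin{equation}\label{key}
S(F,s,x)=-\gamma\bar\rho\,\dv(w*\eta*s)(x)+O(\vartheta\tilde D/\eps).
\end{equation}
We also use that, for smooth $F$ and $\varpi\in\{\eta,w*\eta,w*w\}$, Taylor's formula gives
\begin{equation}\label{taylor}
\nabla(\varpi*F^\circ(\rho))=\bar F'\,\nabla(\varpi*\rho)+O(\tilde D^2/\eps)
\end{equation}
at points where only values of $\rho$ on $\Lambda'$ are involved. The same holds for $\Gamma^\circ$, with $\bar F'$ replaced by $\dv_x\bar\sigma$.

Apply \eqref{key} to $F=\sigma^\circ$ and $s=\sigma^\circ(\rho)-v^\circ(x_i)$, with $\vartheta=CD$. Together with \eqref{taylor},
\[
b_i^\circ=-\bar\rho\,(\bar\sigma'\otimes\bar\sigma')\nabla(w*\eta*\rho)(x_i)+O(\tilde D^2/\eps).
\]
We sum against $N^{-1}\eta(y_0-x_i)$. The function $\nabla(w*\eta*\rho)$ is the convolution of $\eta$ with a function of size $O(D/\eps)$, so $L$ can again be replaced by $\bar\rho\,dz$. Thus
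\[
\eta*J^\circ(y_0)=-\bar\Pi'\,\nabla(w*w*\rho)(y_0)+O(\tilde D^2/\eps),
\]
and $|q|\le C\tilde D^2$ by \eqref{taylor}. Similarly,
\begin{align*}
S(\Gamma^\circ,\sigma^\circ(\rho),y_0)&=S(\Gamma^\circ,\sigma^\circ(\rho)-\bar\sigma,y_0)-\bar\sigma\cdot\nabla(\eta*\Gamma^\circ(\rho))(y_0)\\
&=-(\dv_x\bar\sigma)\big[\bar\rho\,\bar\sigma'\cdot\nabla(w*\eta*\rho)+\bar\sigma\cdot\nabla(\eta*\rho)\big](y_0)+O(\tilde D^2/\eps),
\end{align*}
so that $|\tilde q|\le C\tilde D^2$.

Finally we undo the freezing in \eqref{bi}. The first term there is $(\bar\sigma\cdot\nabla_x)\bar\sigma+O(D+\eps)$. By \eqref{mass}, replacing $\jump\sigma_j$ by $\jump{\sigma^\circ}_j$ in the second term costs $O(D+\eps)$. What is left of $b_i-b_i^\circ$ is $S(\sigma^\circ,s^1-\eta*s^1(x_i),x_i)$, where
\[
s^1(y):=\sigma(y,\rho)-\sigma^\circ(\rho)=\nabla_x\bar\sigma\,(y-y_0)+O(\eps(D+\eps)).
\]
By \eqref{key} with $\vartheta=C\eps$ we conclude that
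\[
b_i-b_i^\circ=(\bar\sigma\cdot\nabla_x)\bar\sigma-\bar\rho\,\bar\sigma'\dv_x\bar\sigma+O(\tilde D+\eps).
\]
The same expansion of $\Pi$ gives $\dv\big(w*w*[\Pi(\cdot,\rho)-\Pi^\circ(\rho)]\big)(y_0)=\dv_x\bar\Pi+O(D+\eps)$. In view of \eqref{algebra}, this proves (ii).
\end{proof}

For $f\in H^1(\T^{dN})$ put $\cI(f):=N^{-1}\int|\nabla f|^2$. For a bounded function $F$ on $\T^{dN}$ and $a>0$ we write
\[
F\preceq a\qquad\text{if}\qquad\int Ff^2\,d\bx\le a\,(1+\cI(f))\quad\text{whenever }\|f\|_{L^2}=1 .
\]

\begin{lem}\label{lem:static}
For $r\in[\eps,\frac16]$, a fluctuation field $q$ and a bounded function $\varphi$ on $\T^d$,
\[
\|D_r\|_2^2-\frac C{Nr^d}\preceq Cr^2,\qquad \eps^{-1}\la q,\varphi\ra\preceq C\kappa\|\varphi\|_\infty,\qquad \|\nabla\sqrt{1+U}\|_2^2\preceq C .
\]
If $\kappa\le\frac16$, then also $\|\rho-U\|_1\preceq C\kappa$.
\end{lem}

\begin{proof}
Fix $y$. Condition Lebesgue measure on the labels of the particles in $\Lambda_r(y)$ and on the positions of the others. The $K$ particles inside are then independent and uniform. Denote this conditional expectation by $\mathbf E$. The entropy inequality and the logarithmic Sobolev inequality on a product of intervals of length $6r$ give, for bounded $F$,
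\begin{equation}\label{lsi}
\mathbf E[Ff^2]\le Cr^2\,\mathbf E\sum_{x_i\in\Lambda_r(y)}|\nabla_{x_i}f|^2+\mathbf E[f^2]\,\log\mathbf E\,e^F .
\end{equation}
After integration over the conditioning and over $y$, the first term on the right becomes $Cr^2Nr^d\,\cI(f)$.

Let $\mathsf D_K$ be the largest deviation, over rectangles, of the empirical measure of $K$ independent uniform points from the uniform law. By Kiefer's inequality \cite{Kie61}, $\sqrt K\mathsf D_K$ exceeds $t$ with probability at most $Ce^{-ct^2}$, with constants depending only on $d$. Since $Nr^dD_r^2\le6^dK\mathsf D_K^2$, we get $\mathbf E\exp(cNr^dD_r^2)\le2$ for small $c$. The first claim is \eqref{lsi} with $F=cNr^dD_r(y)^2$.

Next let $r=\eps$ and $\|\varphi\|_\infty=1$. The variable $n\,q(y)\varphi(y)$ has a bounded exponential moment, and it has mean zero because it is odd. Hence $\log\mathbf E\exp(c\lambda nq\varphi)\le C\lambda^2$ for $\lambda\in(0,1]$, and \eqref{lsi} gives
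\[
\eps^{-1}\int\la q,\varphi\ra f^2\,d\bx\le C\Big(\frac\eps\lambda\,\cI(f)+\frac\lambda{\eps n}\Big).
\]
The choice $\lambda=\min(1,\eps\sqrt n)$ proves the second claim.

For the third, let $b:=\nabla U/(1+U)$ and $H:=\iint b\cdot\nabla U\,f^2\,dy\,d\bx$. We have $|b|\le C/\ell$, and thus $|\nabla_{x_i}b|\le C/(N\ell^{d+2})=C$. Since $\nabla U(y)=-\frac1N\sum_i\nabla_{x_i}\theta_\ell(y-x_i)$, integration by parts gives
\[
H=\frac1N\sum_i\iint\theta_\ell(y-x_i)\big(2f\,b\cdot\nabla_{x_i}f+f^2\dv_{x_i}b\big)\le2\sqrt{H\,\cI(f)}+C .
\]

For the last claim, let $r$ be the smallest number of the form $2^j\eps$, $j\ge0$, with $r\ge\sqrt\ell$. Then $r\le2\kappa$. By Cauchy-Schwarz, $\|\eta_s*L-\eta_{2s}*L\|_1\le C\|D_s\|_2$. Summing over $s=\eps,2\eps,\dots,r/2$ and using the first claim, we get $\|\rho-\eta_r*L\|_1\preceq C(r+n^{-1/2})$. It remains to note that $\|\eta_r*L-\eta_r*U\|_1\le C\ell/r\le C\kappa$ and
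\[
\|\eta_r*U-U\|_1\le Cr\|\nabla U\|_1\le Cr\|\nabla\sqrt{1+U}\|_2 .\qedhere
\]
\end{proof}

The next lemma turns these bounds into estimates along the dynamics. From now on $c_0>0$ is a sufficiently small constant.

\begin{lem}\label{lem:dynamic}
Assume that $\kappa\le c_0\nu$, or that $\sigma$ does not depend on $x$. If $F\preceq a$ and $|F|\le CN^2a$, then
\[
\Big\|\sup_{t\le T}\int_0^tF(X_s)\,ds\Big\|_{L^2(\Omega)}\le\frac{Ca}\nu .
\]
\end{lem}

\begin{proof}
Let $\mathfrak d_k:=\dv V_k$ and
\[
\mathcal E_t:=\exp\Big(\frac12\int_0^t\mathfrak d_k(X_s)\,dW^k_s+\frac{N\nu}{2a}\int_0^tF(X_s)\,ds\Big).
\]
By the Feynman-Kac formula, $\E\,\mathcal E_t=\la u_0^{\otimes N},e^{t\mathcal A}1\ra$, where
\[
\mathcal A=\nu\Delta+\frac12\sum_k\big(V_k+\tfrac12\mathfrak d_k\big)^2-\frac14V_k\mathfrak d_k+\frac{N\nu}{2a}F .
\]
The formula applies because $\mathcal A$ is uniformly elliptic with Lipschitz leading coefficients and bounded lower order coefficients. Indeed, $e^{t\mathcal A}1$ then lies in the parabolic Sobolev spaces $W^{1,2}_p$, $p<\infty$, where It\^o's formula holds for large $p$ \cite{Kry80}.

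The operators $V_k+\frac12\mathfrak d_k$ are antisymmetric in $L^2(\T^{dN})$. Lemmas \ref{lem:local}\,(iii) and \ref{lem:static} therefore give, for $\|f\|_2=1$,
\[
\la f,\mathcal Af\ra\le-N\nu\,\cI(f)+CN\big(1+\kappa\,\cI(f)\big)+\frac{N\nu}2\big(1+\cI(f)\big)\le CN .
\]
If $\sigma$ does not depend on $x$, the middle term is absent by Lemma \ref{lem:div}. As $\|u_0^{\otimes N}\|_2\le R^{N/2}$, it follows that $\E\,\mathcal E_t\le e^{CN}$.

Let $t_j:=jT/N^2$ for $0\le j\le N^2$. Then $\E\max_j\mathcal E_{t_j}\le e^{CN}$, so $\max_j\log\mathcal E_{t_j}\geq0$ has $L^2$ norm at most $CN$. The same is true of $\sup_t|\int_0^t\mathfrak d_k\,dW^k|$, since $|\mathfrak d_k|\le CN$. This proves the claim for the times $t_j$. Between them the integral changes by at most $Ca$.
\end{proof}

The condition $|F|\le CN^2a$ holds in all applications below, because $\|D\|_2\le C$, $\eps\ge N^{-1}$ and $|\nabla U|\le CU/\ell$.

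\begin{pro}\label{pro:weak}
Assume $\kappa\le c_0\nu$. Then
\begin{equation}\label{fisher}
\E\int_0^T\|\nabla\sqrt{1+U_t}\|_2^2\,dt\le\frac C\nu,\qquad \E\int_0^T\|\rho_t-U_t\|_1\,dt\le\frac{C\kappa}\nu .
\end{equation}
For $\delta\in(0,1]$ define $\tilde u$ by $\tilde u|_{t=0}=(u_0)_\delta$ and
\begin{equation}\label{utilde}
d\tilde u=-\dv A_k(\cdot,U)_\delta\,dW^k+\Big[\nu\Delta U+\frac12\dv\big(\dv\Phi(\cdot,U)-G(\cdot,U)\big)\Big]_\delta dt .
\end{equation}
Then $\zeta:=\tilde u-U_\delta$ satisfies
\begin{equation}\label{zeta}
\E\sup_{t\le T}\|\zeta_t\|_1^2\le C\delta^{-2d-4}\,\frac\kappa\nu .
\end{equation}
\end{pro}

\begin{proof}
Lemmas \ref{lem:static} and \ref{lem:dynamic} give \eqref{fisher}. By It\^o's formula, in the sense of distributions,
\begin{equation}\label{rhoeq}
\begin{split}
d\rho={}&-\dv\big(A_k(\cdot,\rho)+r_k\big)dW^k-\frac{\sqrt{2\nu}}N\sum_i\nabla\eta(\cdot-X^i)\cdot dB^i\\
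&+\Big[\nu\Delta\rho+\frac12\dv\big(\dv(\Phi(\cdot,\rho)+r_0)-G(\cdot,\rho)-r_J\big)\Big]dt .
\end{split}
\end{equation}
Test with $\varphi$, where $\|\varphi\|_{C^2}\le1$. The initial error $\la L^N_0-u_0,\varphi\ra$ and the martingale driven by the $B^i$ have variance at most $C/N$. Also $|\la\rho-L,\varphi\ra|+|\la U-L,\varphi\ra|\le C\kappa$.

By Lemmas \ref{lem:local} and \ref{lem:static}, each of the functions $\pm\la r_J,\nabla\varphi\ra$, $\|r_0\|_1$, $\|r_k\|_1$ and $\|\rho-U\|_1$ is $\preceq C\kappa$. By Lemma \ref{lem:dynamic}, dropping $r_0,r_J$ and replacing $\rho$ by $U$ in the drift costs $C\kappa/\nu$ in $L^2(\Omega;C[0,T])$. The norms $\|r_k\|_1$ and $\|\rho-U\|_1$ are bounded. So the same operation in the $dW$ integral produces a martingale with expected quadratic variation at most $C\kappa/\nu$.

Now take for $\varphi$ the periodization of $\theta_\delta(x-\cdot)$, whose $C^2$ norm is at most $C\delta^{-d-2}$, and integrate in $x$.
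\end{proof}

\section{Approximate entropy solutions}\label{sec:entropy}

Let $\chi(u)(x,\xi):=\mathbf 1_{\xi<u(x)}-\mathbf 1_{\xi<0}$, so that $\la\chi(u),\psi\ra=\int\!\int_0^{u(x)}\psi\,d\xi\,dx$. The vector fields
\[
Z_k:=a_k\cdot\nabla_x-(\dv_xA_k)\,\partial_\xi
\]
on $\T^d\times\R$ are divergence free, compactly supported and tangent to $\{\xi=0\}$. Fix $M\ge R+2$, on which constants in this section may depend. Let $\|\cdot\|_*$ be the dual norm of $C^2(\T^d\times[-M,M])$.

\begin{defn}\label{defn}
Let $u$ be an adapted process with continuous paths in $L^1(\T^d)$ and $|u|\le M$. We call $u$ an \emph{approximate entropy solution} if there are progressively measurable linear functionals $E^0,\dots,E^{d_1}$ such that
\[
\err(u):=\E\big\|u|_{t=0}-u_0\big\|_1+\E\int_0^T\Big(\|E^0_t\|_*+\sum_k\big(\|E^k_t\|_*+\|E^k_t\|_*^2\big)\Big)dt<\infty
\]
and, for every smooth $\psi$ with $\partial_\xi\psi\ge0$, the process
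\begin{align*}
\Xi_t(\psi):=\la\chi(u_t),\psi\ra&-\int_0^t\big(\la\chi(u_s),Z_k\psi\ra+E^k_s(\psi)\big)\,dW^k_s\\
&-\int_0^t\big(\tfrac12\la\chi(u_s),Z_kZ_k\psi\ra+E^0_s(\psi)\big)\,ds
\end{align*}
is almost surely non-increasing. If $\err(u)=0$, we call $u$ an \emph{entropy solution} to \eqref{sscl}.
\end{defn}

For $\err(u)=0$ these are the inequalities for the convex entropies $\int_0^u\psi\,d\xi$. They are the It\^o form of the kinetic equation $d\chi+Z_k\chi\circ dW^k=\partial_\xi m$ with $m\ge0$. See Appendix \ref{app} for the relation to \cite{LPS13}.

For $h\in(0,1]$ and $p=(x,\xi)\in\T^d\times\R$ let
\[
K(p):=c_h\Big(h^2+\sum_l\sin^2(\pi x_l)+\xi^2\Big)^{-(d+3)/2},\qquad\int K=1 .
\]
Then $|\nabla^jK|\le C_jK\,(h+|p|)^{-j}$, $K\le Ch^{-d-1}$ and $\int|p|K\le Ch$. Put
\[
Y_h(u,\hat u):=\iiint|u(x)-\hat u(\hat x)-\xi|\,K(x-\hat x,\xi)\,d\xi\,dx\,d\hat x,\qquad\omega(h):=Y_h(u_0,u_0).
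\]
We have $\omega(h)\to0$ as $h\to0$, and $\omega(h)\le Ch(1+|u_0|_{BV})$.

\begin{lem}\label{lem:comparison}
Let $u,\hat u$ be approximate entropy solutions, and put $\Upsilon:=\omega(h)+h^{-d-5}(\err(u)+\err(\hat u))$. Then
\[
\sup_{t\le T}\E\,Y_h(u_t,\hat u_t)\le C\Upsilon,\qquad\E\sup_{t\le T}\|u_t-\hat u_t\|_1\le C\sqrt\Upsilon .
\]
In particular, there is at most one entropy solution.
\end{lem}

\begin{proof}
We regard $\Xi$ as a continuous process in the dual of a Sobolev space $H^s\subset C^2$. By separability, it is almost surely non-increasing for all admissible $\psi$ at once. If $|\partial_\xi\psi|\le1$, both $\xi\pm\psi$ are admissible, so $|\Xi_t(\psi)-\Xi_{t'}(\psi)|\le|\Xi_t(\xi)-\Xi_{t'}(\xi)|$. Thus $\Xi$ has finite variation. By Riemann sums, $\int d\Xi_t(\psi_t)$ is non-increasing for every continuous path of admissible $\psi_t$.

Let $H:=\mathbf 1_{\xi<u(x)}$ and $\hat H:=\mathbf 1_{\hat\xi<\hat u(\hat x)}$. Then
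\[
Y:=Y_h(u,\hat u)=\iint\big(H+\hat H-2H\hat H\big)K(p-\hat p)\,dp\,d\hat p .
\]
This is a quadratic polynomial in $(\chi(u),\chi(\hat u))$ with smooth coefficients. Its derivative in $\chi(u)$ is $\psi(p)=\int(1-2\hat H)K(p-\hat p)\,d\hat p$, which satisfies $\partial_\xi\psi\ge0$. The same holds in the other variable. In It\^o's formula for $Y$, the contributions of $\Xi$ and $\hat\Xi$ are therefore non-positive.

Let $\hat Z_k$ act on $\hat p$. Since the $Z_k$ are divergence free and tangent to $\{\xi=0\}$, we have $\int Z_k\psi\,dp=0$ and $\la\chi(u),Z_k\psi\ra=\la H,Z_k\psi\ra$ for all $\psi$. Hence the drift terms without error functionals add up to
\[
\frac12\sum_k\iint\big(H+\hat H-2H\hat H\big)(Z_k+\hat Z_k)^2K(p-\hat p)\,dp\,d\hat p .
\]
For each $k$,
\[
(Z_k+\hat Z_k)^2K=\big(Z_k(p)-Z_k(\hat p)\big)^{\otimes2}:\nabla^2K+\big((Z_k\cdot\nabla)Z_k(p)-(Z_k\cdot\nabla)Z_k(\hat p)\big)\cdot\nabla K,
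\]
which is bounded by $CK$. So these terms are at most $CY$.

The other drift terms are linear in the error functionals or bilinear in $(E^k,\hat E^k)$, and they involve at most four derivatives of $K$. Their expected total variation is at most $Ch^{-d-5}(\err(u)+\err(\hat u))$. Since $\E Y_0\le\Upsilon$, It\^o's formula for $e^{-Ct}Y_t$ gives $\E Y_\tau\le C\Upsilon$ for all stopping times $\tau\le T$.

It follows that $\mathbb P(\sup_tY_t>\lambda)\le C\Upsilon/\lambda$. As $Y$ is bounded, $\E\sup_tY_t\le C\sqrt\Upsilon$. Finally, $K$ is even in $\xi$, so Jensen's inequality gives $\|u-\hat u\|_1\le Y_h(u,\hat u)+Y_h(\hat u,\hat u)$. We apply the estimate to both pairs.
\end{proof}

We now estimate the commutators created by mollification. For a smooth probability density $U$ and $z:=U_\delta$, let
\begin{gather*}
\alpha_k:=\dv\big(A_k(\cdot,U)_\delta-A_k(\cdot,z)\big),\\
\beta:=\dv\big(\Phi(\cdot,U)_\delta-\Phi(\cdot,z)\big)-\big(G(\cdot,U)_\delta-G(\cdot,z)\big),\\
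\mathfrak c:=|\beta|+\sum_k|\alpha_k|,\qquad e_\delta(U):=\int_{\{z\le R+3\}}\mathfrak c\,\big(1+|\nabla z|+\mathfrak c\big)\,dx .
\end{gather*}

\begin{lem}\label{lem:commutator}
We have $\sum_{j\ge0}e_{2^{-j}}(U)\le C\big(1+\|\nabla\sqrt{1+U}\|_2^2\big)$.
\end{lem}

\begin{proof}
Let $g:=\sqrt{1+U}$, $s:=2d/(d+1)\in[1,2)$ and $m:=1+(\mathcal M|\nabla g|^s)^{1/s}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. Then $\|m\|_2\le C(1+\|\nabla g\|_2)$. By the Sobolev-Poincar\'e inequality and a telescoping sum, the mean of $|g-g(x)|^2$ over the ball of radius $r$ around $x$ is at most $Cr^2m(x)^2$, for every $r>0$.

Fix $x$ with $z(x)\le R+3$. The number $\bar g:=\sqrt{1+z(x)}$ is the norm of $g$ in $L^2(\theta_\delta(x-y)dy)$. Summing over dyadic annuli and using the triangle inequality in this space, we get
\begin{equation}\label{osc}
\int_{\R^d}\theta_\delta(x-y)\big(|g(y)-\bar g|^2+|y-x|^2\big)\,dy\le C\delta^2m(x)^2 .
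\end{equation}
Let $F$ be one of $A_k,\Phi,G$. The function $(y,g)\mapsto F(y,g^2-1)$ has bounded second derivatives for $g\ge1$, and $U-z(x)=2\bar g(g-\bar g)+(g-\bar g)^2$. Hence
\[
F(y,U(y))=F+\nabla_xF\,(y-x)+F'\,\big(U(y)-z(x)\big)+O\big(|g(y)-\bar g|^2+|y-x|^2\big),
\]
with $F,\nabla_xF,F'$ evaluated at $(x,z(x))$. Integrate against $\theta_\delta(x-y)$ and against $\nabla\theta_\delta(x-y)$. The explicit terms give $F(\cdot,z)$ and its gradient at $x$. Since $|\nabla\theta_\delta|\le C\theta_\delta/\delta$, \eqref{osc} shows that $\mathfrak c\le C\delta m^2$. In the same way,
\[
|\nabla z(x)|\le\frac C\delta\int\theta_\delta(x-y)\,|g(y)-\bar g|\,(g(y)+\bar g)\,dy\le Cm(x).
\]
On the other hand, $|\nabla z|\le Cz/\delta\le C/\delta$ and $F$ is bounded, so $\mathfrak c\le C/\delta$. The integrand of $e_\delta$ is therefore at most $C\delta^{-2}\min(\delta m,1)^3$. The sum of this over dyadic $\delta$ is at most $Cm^2$.
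\end{proof}

Fix a smooth function $\Theta$ with $0\le\Theta'\le1$, $\Theta(\xi)=\xi$ on $[-1,R+1]$, and $\Theta'=0$ outside $[-2,R+2]$. Let $c_1:=1/(16d+32)$.

\begin{pro}\label{pro:approx}
Assume $\kappa\le c_0\nu$. There is a deterministic $\delta\in[\kappa^{2c_1},\kappa^{c_1}]$ such that $\Theta(\tilde u)$, with $\tilde u$ from \eqref{utilde}, is an approximate entropy solution and
\[
\err(\Theta(\tilde u))\le\|(u_0)_\delta-u_0\|_1+C\Big(\nu+\frac1{\nu\log(1/\kappa)}\Big).
\]
\end{pro}

\begin{proof}
The interval contains at least $c\log(1/\kappa)$ dyadic numbers. By Lemma \ref{lem:commutator} and \eqref{fisher}, one of them satisfies $\E\int_0^Te_\delta(U_t)\,dt\le C/(\nu\log(1/\kappa))$. By \eqref{zeta}, $\E\sup_t(\delta^{-d-2}\|\zeta_t\|_1)^2\le C\sqrt\kappa/\nu$. Consequently
\[
e:=\nu+e_\delta(U)+\delta^{-d-2}\|\zeta\|_1+\big(\delta^{-d-2}\|\zeta\|_1\big)^2
\]
satisfies $\E\int_0^Te\,dt\le C(\nu+1/(\nu\log(1/\kappa)))$.

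Let $z:=U_\delta$ and $s_k:=\dv A_k(\cdot,z)$. Then \eqref{utilde} reads
\[
d\tilde u=-(s_k+\alpha_k)\,dW^k+\Big[\nu\Delta z+\frac12\dv\big(a_k(\cdot,z)s_k+\beta\big)\Big]dt .
\]
From \eqref{utilde} we also see that the drift and $(s_k+\alpha_k)^2$ are bounded by $C\delta^{-d-2}$.

Let $\|\psi\|_{C^2(\T^d\times\R)}\le C$, with $\nabla_{x,\xi}\psi=0$ for $\xi\ge R+3$. We apply It\^o's formula to $\la\chi(\tilde u),\psi\ra$ and replace $\tilde u$ by $z$ in the arguments of $\psi$ and $\psi'$. This changes the integrands by $O(\delta^{-d-2}\|\zeta\|_1)$. The main terms are identified by integration by parts:
\begin{align*}
-\int\psi(x,z)s_k&=\la\chi(z),Z_k\psi\ra,\\
\int\psi(x,z)\dv(a_ks_k)+\int\psi'(x,z)s_ks_k&=-\int(Z_k\psi)(x,z)s_k=\la\chi(z),Z_kZ_k\psi\ra,\\
\int\psi(x,z)\Delta z&=-\int\psi'(x,z)|\nabla z|^2+\la\chi(z),\Delta_x\psi\ra .
\end{align*}
Replacing $\chi(z)$ by $\chi(\tilde u)$ costs $O(\|\zeta\|_1)$. The commutators contribute the drift
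\[
-\frac12\int\big(\nabla_x\psi+\psi'\nabla z\big)\cdot\beta+\frac12\int\psi'\,(2s_k\alpha_k+\alpha_k\alpha_k)=O(e_\delta(U)),
\]
where we used $|s_k|\le C(1+|\nabla z|)$. Altogether,
\begin{equation}\label{ito}
\begin{split}
d\la\chi(\tilde u),\psi\ra={}&\Big(\la\chi(\tilde u),Z_k\psi\ra-\int\psi(x,z)\alpha_k+O(\delta^{-d-2}\|\zeta\|_1)\Big)dW^k\\
&+\Big(\frac12\la\chi(\tilde u),Z_kZ_k\psi\ra-\nu\int\psi'(x,z)|\nabla z|^2+O(e)\Big)dt,
\end{split}
\end{equation}
with error terms that are linear in $\psi$.

First take $\psi=\psi(\xi)$ non-decreasing, zero for $\xi\le R$, constant for $\xi\geq R+3$, and with $\psi'\ge1$ on $[R+1,R+2]$. Then $Z_k\psi=0$, and $\la\chi(\tilde u),\psi\ra$ is non-negative and starts at zero. Taking expectations,
\begin{equation}\label{excess}
\nu\,\E\int_0^T\int_{\{R+1<z<R+2\}}|\nabla z|^2\,dx\,dt\le C\,\E\int_0^Te\,dt .
\end{equation}

Now let $\psi$ be any test function on $\T^d\times[-M,M]$ with $\|\psi\|_{C^2}\le1$. Apply \eqref{ito} to $\tilde\psi(x,\xi):=\psi(x,\Theta(\xi))\Theta'(\xi)$. We have $\la\chi(\tilde u),\tilde\psi\ra=\la\chi(\Theta(\tilde u)),\psi\ra$. Since $\Theta$ is the identity on the support of $Z_k$, also $\la\chi(\tilde u),Z_k\tilde\psi\ra=\la\chi(\Theta(\tilde u)),Z_k\psi\ra$, and likewise for $Z_kZ_k$.

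As $\tilde\psi$ vanishes for $\xi\ge R+2$, both $|\int\tilde\psi\alpha_k|$ and its square are at most $Ce_\delta(U)$. The part of the viscous dissipation on $\{z\le R+1\}$ is $-\nu\int_{\{z\le R+1\}}\psi'|\nabla z|^2$, which is non-positive if $\psi'\ge0$. We include the remaining part in $E^0$ and bound it by \eqref{excess}.
\end{proof}

\section{Convergence to the entropy solution}\label{sec:main}

\begin{thm}\label{thm:main}
Under Assumptions \ref{asm}, equation \eqref{sscl} has a unique entropy solution $u$. It is $(\mathcal W_t)$-adapted, and $u_t$ is a probability density bounded by $R$. Let $\eps=\eps_N$ and $\nu=\nu_N\to0$ satisfy \eqref{regime}. Then the solutions to \eqref{particles} satisfy
\[
\lim_{N\to\infty}\Big(\E\sup_{t\le T}\dist(L^N_t,u_t)+\E\int_0^T\|\eta_\eps*L^N_t-u_t\|_1\,dt\Big)=0 .
\]
Moreover, for $t\le T$, $j\in\mathbb N$ and $\varphi_1,\dots,\varphi_j\in C(\T^d)$,
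\[
\lim_{N\to\infty}\E\,\Big|\E\big[\varphi_1(X^1_t)\cdots\varphi_j(X^j_t)\mid\mathcal W\big]-\prod_{i=1}^j\la u_t,\varphi_i\ra\Big|=0 .
\]
\end{thm}

\begin{proof}
For large $N$ we have $\kappa\le c_0\nu$. Let $u^N:=\Theta(\tilde u)$ be given by Proposition \ref{pro:approx}, so that $\err(u^N)\to0$. In Lemma \ref{lem:comparison} let first $N,N'\to\infty$ and then $h\to0$. This shows that $(u^N)$ is a Cauchy sequence in $L^1(\Omega;C([0,T];L^1))$. The processes $\Xi(\psi)$ then converge uniformly in probability, so the limit $u$ is an entropy solution. It is unique by Lemma \ref{lem:comparison}.

Repeating the construction with an independent copy of $(X^i_0,B^i)_i$ gives the same $u$. Hence $u_t$ is independent of itself given $\mathcal W_t$, which means that it is $\mathcal W_t$-measurable. The test functions $\psi=\pm1$ give $\int u_t=1$. A non-decreasing $\psi(\xi)$ which vanishes exactly for $\xi\le R$ gives $u\le R$.

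By \eqref{zeta}, also $\Theta(z)\to u$ in $L^1(\Omega;C([0,T];L^1))$, where $z=U_\delta$. In particular $u\ge0$. Since $z\ge\Theta(z)$ and $\int z=\int u$, we have $\|z-u\|_1\le2\|\Theta(z)-u\|_1$. Moreover, $\dist(L^N,z)\le C(\ell+\delta)$, and by \eqref{fisher}
\[
\E\int_0^T\|\rho_t-z_t\|_1\,dt\le C\big(\kappa/\nu+\delta/\sqrt\nu\big)\to0 .
\]
This proves the first limit. The particles are exchangeable given $\mathcal W$. The conditional expectation in the second limit therefore equals $\E[\prod_i\la L^N_t,\varphi_i\ra\mid\mathcal W]$ up to an error of order $1/N$, and the claim follows.
\end{proof}

\begin{rem}
If $u_0\in BV$, optimizing $h$ in Lemma \ref{lem:comparison} bounds the first expression in Theorem \ref{thm:main} by a constant times $\big(\nu+1/(\nu\log(1/\kappa))\big)^{1/(2d+12)}$.
\end{rem}

\subsection{Algebraic rates}

In two cases the It\^o form of \eqref{sscl} is monotone in $H^{-1}$, in the joint sense for drift and noise that is used for stochastic porous medium equations, cf.\ \cite{DGG21}. The choice of a good scale is then unnecessary, and $\nu$ can be much smaller.

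\begin{thm}\label{thm:rates}
Assume that $\sigma$ does not depend on $x$.
\begin{enumerate}[label=(\roman*)]
\item If $d=1$, then for all $N,\eps,\nu$ as in Assumptions \ref{asm},
\[
\sup_{t\le T}\E\,\dist(L^N_t,u_t)^2\le C\Big(\nu+\frac\eps\nu+\frac1{N\eps^2}\Big).
\]
\item Let $d_1=d$ and $\sigma_k=\sigma_0\mathbf e_k$, where $\sigma_0$ is scalar and $(\mathbf e_k)$ is the standard basis. If $u_0\in BV$ and $\kappa\le c_0\nu^{6d+9}$, then $\sup_{t\le T}\E\,\dist(L^N_t,u_t)\le C\sqrt\nu$, where $C$ also depends on $|u_0|_{BV}$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $G=0$. Taking $\psi=\pm\varphi(x)$ in Definition \ref{defn} gives
\[
du=-\dv A_k(u)\,dW^k+\tfrac12\dv\dv\Phi(u)\,dt .
\]
Let $\|\cdot\|_{-1}$ be the homogeneous $H^{-1}$ norm, which dominates $\dist$.

(i) By \eqref{algebra} and Cauchy-Schwarz,
\begin{equation}\label{monotone}
\sum_k|A_k(\xi)-A_k(\hat\xi)|^2\le(\xi-\hat\xi)\big(\Phi(\xi)-\Phi(\hat\xi)\big).
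\end{equation}
The mean zero primitive of $\rho-u$ is bounded by $2$. By \eqref{rhoeq}, the drift of $\|\rho-u\|_{-1}^2$ is thus at most
\[
-\la\rho-u,\Phi(\rho)-\Phi(u)+r_0\ra+\sum_k\|A_k(\rho)-A_k(u)+r_k\|_2^2+2\|r_J\|_1-2\nu\la\rho-u,\rho\ra+\frac{2\nu}{N\eps}.
\]
By \eqref{monotone} and Lemma \ref{lem:local}, this is at most $C(\nu+\eps+\eps^{-1}\|D\|_2^2+(n\eps)^{-1})$. Lemmas \ref{lem:static} and \ref{lem:dynamic} give $\E\int_0^T\|D\|_2^2\,dt\le C(\eps^2/\nu+1/n)$. It remains to note that $\E\|\rho_0-u_0\|_{-1}^2\le C(\eps^2+1/N)$ and $\dist(L^N,\rho)\le\eps$.

(ii) Now $A_k=A_0\mathbf e_k$ and $\Phi=\Phi_0\,\mathrm{Id}$ with $\Phi_0'=(A_0')^2$, so \eqref{monotone} holds for the scalar pair $A_0,\Phi_0$. Let $\tilde u$ be given by \eqref{utilde} with $\delta:=\nu^{3/2}$. The process $\tilde u-u_\delta=(U-u)_\delta+\zeta$ starts at zero. The drift of its squared $H^{-1}$ norm is at most
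\begin{align*}
&-\la\tilde u-u_\delta,(\Phi_0(U)-\Phi_0(u))_\delta+2\nu U_\delta\ra+\|A_0(U)-A_0(u)\|_2^2\\
&\qquad\le C\big(\nu+\delta^{-d}\|\zeta\|_1+\|U_\delta-U\|_1+\|u_\delta-u\|_1\big).
\end{align*}
Here we moved both mollifiers onto $U-u$, removed them using the boundedness of $\Phi_0$, and applied \eqref{monotone}.

We integrate in time and take expectations. By \eqref{zeta}, the second term contributes $C\delta^{-2d-2}\sqrt{\kappa/\nu}\le C\nu$. By \eqref{fisher}, the third contributes $C\delta/\sqrt\nu=C\nu$. For $h=\delta$ the periodization of $\theta_\delta$ is at most $C\int K(\cdot,\xi)\,d\xi$. Lemma \ref{lem:comparison} therefore gives $\E\|u_\delta-u\|_1\le C\,\E\,Y_\delta(u,u)\le C\delta$. Hence $\E\|\tilde u-u_\delta\|_{-1}^2\le C\nu$ at all times. We conclude with
\[
\dist(L^N,u)\le C(\ell+\delta+\|\zeta\|_1)+\|\tilde u-u_\delta\|_{-1}.\qedhere
\]
\end{proof}

For example, $\eps=N^{-2/5}$ and $\nu=N^{-1/5}$ in (i) give $\E\,\dist(L^N_t,u_t)\le CN^{-1/10}$.

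\subsection{Particle systems with common noise only}

Transport noise on small scales acts like independent noise, see \cite{Gal20,GL23}. We use this idea to return to systems of the form \eqref{meanfield}, with a number of Brownian motions that does not grow with $N$.

Let $d\ge2$ and count coordinates $l$ modulo $d$. Let $V^\tau_k$ be the convolution of $V_k$ with a product of identical mollifiers of width $\tau$. It commutes with permutations of the particles, so its $i$-th component has the form $\sigma_k^{\eps,\tau}(x_i,L)$. For $\lambda\in\mathbb N$ consider
\begin{equation}\label{common}
\begin{split}
dX^i_t={}&\sigma_k^{\eps,\tau}(X^i_t,L^N_t)\circ dW^k_t\\
&+\sqrt{2\nu}\sum_{l=1}^d\mathbf e_l\Big(\cos(2\pi\lambda X^i_{l+1,t})\circ d\hat W^l_t+\sin(2\pi\lambda X^i_{l+1,t})\circ d\check W^l_t\Big),
\end{split}
\end{equation}
where $\hat W,\check W$ are two further independent $d$-dimensional Brownian motions. All coefficients are smooth, all noises are common, and the amplitude of the added ones tends to zero with $\nu$.

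\begin{thm}\label{thm:common}
Let $d\ge2$ and let $\eps_N,\nu_N$ be as in Theorem \ref{thm:main}. There are $\tau_N\to0$ and $\lambda_N\to\infty$ such that the empirical measures of \eqref{common} satisfy $\E\sup_{t\le T}\dist(L^N_t,u_t)\to0$.
\end{thm}

\begin{proof}
Fix $N$. We show that the law of $(X,W)$ under \eqref{common} converges to its law under \eqref{particles} as first $\lambda\to\infty$ and then $\tau\to0$. The functional $\sup_t\dist(L^N_t,u_t)$ is bounded, uniformly Lipschitz in $X$, and measurable in $W$, whose law is fixed. By Lusin's theorem its expectation then converges as well. The claim follows from Theorem \ref{thm:main} by a diagonal choice.

Fix $\tau$. In this step constants may depend on everything except $\lambda$. Let
\[
\hat E_l:=\sum_i\cos(2\pi\lambda x_{i,l+1})\,\partial_{x_{i,l}},\qquad\check E_l:=\sum_i\sin(2\pi\lambda x_{i,l+1})\,\partial_{x_{i,l}} .
\]
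These fields are divergence free and produce no It\^o correction. The generator $\mathcal L$ of $X$ thus satisfies
\begin{equation}\label{form}
\la f,\mathcal Lf\ra\le C\|f\|_2^2-\nu\sum_l\|\hat E_lf\|_2^2 .
\end{equation}
In particular, the law of $X_t$ has a density which is bounded in $L^2$ uniformly in $\lambda$. With $g^{ij}_l:=\cos(2\pi\lambda(x_{i,l}-x_{j,l}))$ we have
\begin{equation}\label{generator}
\sum_l(\hat E_l^2+\check E_l^2)=\Delta+\sum_l\sum_{i\ne j}g^{ij}_{l+1}\,\partial_{x_{i,l}}\partial_{x_{j,l}} .
\end{equation}

Fix $i\ne j$, $l$ and $\gamma>0$. Put $c:=\cos(2\pi\lambda x_{i,l+1})-\cos(2\pi\lambda x_{j,l+1})$ and
\[
H:=\sin\big(2\pi\lambda(x_{i,l}-x_{j,l})\big)\frac c{c^2+\gamma},\qquad F:=\frac{\hat E_lH}{2\pi\lambda}=g^{ij}_l\,\frac{c^2}{c^2+\gamma}.
\]
Integration by parts gives $\lambda|\int Ff^2|\le\|H\|_\infty\|f\|_2\|\hat E_lf\|_2$. By \eqref{form} and the Feynman-Kac formula, $\E\exp(\pm\lambda\int_0^tF(X_s)\,ds)$ is bounded uniformly in $\lambda$. Hence $\int_0^tF(X_s)\,ds\to0$ in probability.

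On the other hand, $|g^{ij}_l-F|\le\gamma/(c^2+\gamma)$. The $L^2$ norm of this bound does not depend on $\lambda$ and tends to zero with $\gamma$. Therefore $\int_0^tg^{ij}_l(X_s)\,ds\to0$ in probability for each $t$.

The laws of $(X,W)$ are tight, since the It\^o coefficients are bounded uniformly in $\lambda$. By Riemann sums, the last term in \eqref{generator} disappears from the martingale problem for $(X,W)$ as $\lambda\to\infty$. The limit is thus the solution to \eqref{particles} with $V^\tau_k$ in place of $V_k$.

As $\tau\to0$, we have $V_k^\tau\to V_k$ uniformly. The It\^o corrections converge boundedly, and locally uniformly outside a closed null set. By Krylov's estimate \cite{Kry80}, a non-degenerate It\^o process with bounded coefficients spends no time in a null set. Every limit point therefore solves \eqref{particles}, whose solution is unique.
\end{proof}

The proof gives no explicit size for $\tau_N$ and $\lambda_N$. For homogeneous $\sigma$, \eqref{common} generates a flow of volume preserving diffeomorphisms of $\T^{dN}$. The conditional law of the $N$ particles then keeps its entropy, while the limit dissipates entropy in shocks.

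\appendix
\section{Remarks on pathwise entropy solutions}\label{app}

Let $\sigma$ be independent of $x$. The pathwise entropy solution of \cite{LPS13}, see \cite{GS17} for the torus, is bounded, adapted and continuous in $L^1$. It comes with a finite measure $m\ge0$ such that, for all test functions $\psi$,
\[
d\big\la\chi(u_t),\psi(x-a_k(\xi)W^k_t,\xi)\big\ra=-\big\la m(dt),\partial_\xi\big[\psi(x-a_k(\xi)W^k_t,\xi)\big]\big\ra .
\]
Hence $F(t,y):=\la\chi(u_t),\psi(x-a_k(\xi)(W^k_t-y^k),\xi)\ra$ is smooth in $y$, and continuous with finite variation in $t$. It\^o's formula for $F(t,W_t)=\la\chi(u_t),\psi\ra$ gives $d\Xi_t(\psi)=-\la m(dt),\partial_\xi\psi\ra$, without error terms. By Lemma \ref{lem:comparison}, the pathwise entropy solution is the solution in Theorem \ref{thm:main}.

For $BV$ data, $u_t\in L^1$ depends continuously on the driving path in the uniform norm, and for smooth paths it is the Kruzhkov solution \cite{LPS13,GS17}. It was pointed out in \cite{LPS13} that shocks prevent $u$ from being a time change of a deterministic evolution. This observation rules out even weak convergence for systems with one noise, whatever the interaction.

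\begin{pro}\label{pro:nogo}
Let $d_1=1$, let $u_0$ be a smooth non-constant function of the first coordinate, and let $A_1(\xi)=\frac12\xi^2\mathbf e_1$ on the range of $u_0$. Let $dX_t=V^N(X_t)\circ dW_t$, with arbitrary smooth vector fields $V^N$ on $\T^{dN}$ and initial positions independent of $W$. Then for no $t\in(0,T]$ does $\dist(L^N_t,u_t)$ tend to zero in probability.
\end{pro}

\begin{proof}
We have $X_t=\exp(W_tV^N)(X_0)$, so $\E[\la L^N_t,\varphi\ra\mid\mathcal W]$ is a function of $W_t$. Convergence would make $u_t$ a function of $W_t$ almost surely. By continuity in the path and the full support of Brownian bridges, $u_t$ would then depend only on the endpoint for every continuous path. The zero path gives $u_0$. A smooth path which rises beyond the time of shock formation and returns to zero gives a function with strictly smaller $L^2$ norm. This is a contradiction.
\end{proof}

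\begin{thebibliography}{99}

\bibitem{CEW24} J.~A. Carrillo, A.~Esposito, J.~S.-H. Wu. Nonlocal approximation of nonlinear diffusion equations. \emph{Calc. Var. Partial Differential Equations} 63, 2024.

\bibitem{CG19} M.~Coghi, B.~Gess. Stochastic nonlinear Fokker-Planck equations. \emph{Nonlinear Anal.} 187, 2019.

\bibitem{CCS19} M.~Colombo, G.~Crippa, L.~V. Spinolo. On the singular local limit for conservation laws with nonlocal fluxes. \emph{Arch. Ration. Mech. Anal.} 233, 2019.

\bibitem{CET94} P.~Constantin, W.~E, E.~S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165, 1994.

\bibitem{DGG21} K.~Dareiotis, M.~Gerencs\'er, B.~Gess. Porous media equations with multiplicative space-time white noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{DG20} K.~Dareiotis, B.~Gess. Nonlinear diffusion equations with nonlinear gradient noise. \emph{Electron. J. Probab.} 25, 2020.

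\bibitem{Gal20} L.~Galeati. On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8, 2020.

\bibitem{GG26} S.~Geiss, B.~Gess. Non-local to local limit for stochastic conservation laws. arXiv:2610.36099, 2026.

\bibitem{GS15} B.~Gess, P.~E. Souganidis. Scalar conservation laws with multiple rough fluxes. \emph{Commun. Math. Sci.} 13, 2015.

\bibitem{GS17} B.~Gess, P.~E. Souganidis. Long-time behavior, invariant measures, and regularizing effects for stochastic scalar conservation laws. \emph{Comm. Pure Appl. Math.} 70, 2017.

\bibitem{GPV88} M.~Z. Guo, G.~C. Papanicolaou, S.~R.~S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118, 1988.

\bibitem{GL23} S.~Guo, D.~Luo. Scaling limit of moderately interacting particle systems with singular interaction and environmental noise. \emph{Ann. Appl. Probab.} 33, 2023.

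\bibitem{Kie61} J.~Kiefer. On large deviations of the empiric d.f.\ of vector chance variables and a law of the iterated logarithm. \emph{Pacific J. Math.} 11, 1961.

\bibitem{KP26} I.~Kim, S.~Park. Convergence of particle systems to the porous medium equation in the full moderate interaction regime. arXiv:2612.15945, 2026.

\bibitem{KL99} C.~Kipnis, C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{KOS24} J.~Knorst, C.~Olivera, A.~B. de Souza. Quantitative particle approximation of nonlinear stochastic Fokker-Planck equations with singular kernel. arXiv:2412.05950, 2024.

\bibitem{Kry80} N.~V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{Kry21} N.~V. Krylov. On strong solutions of It\^o's equations with $\sigma\in W^1_d$ and $b\in L_d$. \emph{Ann. Probab.} 49, 2021.

\bibitem{KX99} T.~G. Kurtz, J.~Xiong. Particle representations for a class of nonlinear SPDEs. \emph{Stochastic Process. Appl.} 83, 1999.

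\bibitem{LPS13} P.-L. Lions, B.~Perthame, P.~E. Souganidis. Scalar conservation laws with rough (stochastic) fluxes. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1, 2013.

\bibitem{LPS14} P.-L. Lions, B.~Perthame, P.~E. Souganidis. Scalar conservation laws with rough (stochastic) fluxes: the spatially dependent case. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2, 2014.

\bibitem{Oel85} K.~Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.

\bibitem{SY24} M.~Shkolnikov, L.~C. Yeung. From rank-based models with common noise to pathwise entropy solutions of SPDEs. arXiv:2406.07286, 2024.

\bibitem{Ver80} A.~Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Mat. Sb.} 111, 1980.

\end{thebibliography}

\end{document}
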